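\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\F{{\mathbb F}} \def\K{{\mathbb K}} \def\Q{{\mathbb Q}} \def\E{{\mathbb E}}
\def\cV{{\mathcal V}} \def\cW{{\mathcal W}} \def\cT{{\mathcal T}}
\def\cS{{\mathcal S}} \def\cD{{\mathcal D}}
\def\la{\lambda} \def\eps{\varepsilon} \def\pw{\operatorname{pw}}
\def\dist{\operatorname{dist}}

\title{Matroid Pathwidth and the Wolf Bound\\ on Code Trellis Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pathwidth of a matroid never exceeds its rank $r$. Kashyap proved that
computing the pathwidth of a represented matroid, or the trellis-width of a
linear code, is NP-hard, and recent work of Bonnet rules out approximation
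within a constant factor. We show that, over any fixed field and for any
$\eps>0$, it is NP-hard even to distinguish pathwidth at most $\eps r$ from
pathwidth exactly $r$. Unless NP has subexponential-time algorithms, the two
cases cannot be distinguished in polynomial time for
$\eps=(\log\log n)^5/\sqrt{\log n}$, where $n$ is the number of elements.
For codes of any prescribed rate $k/n$, we give a randomized reduction to the
problem of distinguishing trellis-width at most $\eps n$ from trellis-width
within $\eps n$ of the Wolf bound $\min\{k,n-k\}$. Finally, we show that if
one-way functions exist, then no polynomial-time witness-preserving reduction
can prove hardness within a factor $C\log^3 n$, for a suitable constant $C$.
\end{abstract}

\noindent\textbf{Key words.} Matroids, pathwidth, linear codes, trellis
complexity, hardness of approximation.

\noindent\textbf{AMS subject classifications.} 05B35, 68Q17, 94B05

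\section{Introduction}

A linear code over $GF(q)$ has \emph{trellis-width} $w$ if, under the best
ordering of its coordinates, its minimal trellis has $q^w$ states at the
widest point \cite{vardy}. This number is also the pathwidth of the matroid
of the code. After earlier hardness results on trellis complexity
\cite{horn}, \cite{jain}, Kashyap \cite{kashyap} proved that the pathwidth of
a matroid represented over any fixed field is NP-hard to compute. Jeong, Kim
and Oum \cite{JKO} later showed that the problem is fixed-parameter tractable
over finite fields.

Kashyap's reduction turns a graph of pathwidth $w$ into a matroid of
pathwidth $w+1$, so it also transfers hardness of approximation. Wu, Austrin,
Pitassi and Liu \cite{WAPL} excluded constant-factor approximation of graph
pathwidth under the Small Set Expansion Hypothesis. Bonnet \cite{bonnet},
building on OpenAI's hardness theorem for uniform sparsest cut \cite{openai},
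has now obtained this conclusion from $P\ne NP$. To our knowledge, this gives
the strongest hardness result for matroid pathwidth in the literature.

For a coding theorist, the position of such a gap matters as much as its
ratio. Every ordering of an $[n,k]$ code has width at most $\min\{k,n-k\}$.
This is the Wolf bound \cite{wolf}, and the purpose of permuting coordinates
is to get below it. Constant-factor hardness leaves open whether one can
efficiently tell codes with very small trellises from codes for which no
permutation saves anything. We prove that this is NP-hard over every fixed
field: trellis-width at most $\eps k$ cannot be distinguished from
trellis-width exactly $k$. Thus the number of states, which always lies
between $1$ and $q^k$, is NP-hard to approximate within a factor
$q^{(1-\eps)k}$. A randomized version of the reduction gives the
corresponding optimal gap at every rate.

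The ratio can be made to grow as well. For a formula of size $s$, our
reduction separates width $k/g$ from width $k$ in time
$s^{O(g^2\log^8 g)}$. This excludes approximation within
$\sqrt{\log n}/(\log\log n)^5$, unless NP has subexponential-time algorithms.
For comparison, the treewidth of a graph can be approximated within
$O(\sqrt{\log n})$ \cite{FHL}.

As matroids are far more general than graphs, one might hope to go on to
NP-hardness within a factor $n^c$. We show that the usual kind of reduction
cannot achieve this. If one-way functions exist, then no polynomial-time
reduction that translates solutions in both directions has gap $C\log^3 n$.

Our main tool is a contraction that shrinks the rank until it is comparable
with the connectivity. Its effect resembles that of a random tensor network
\cite{NW}. We make it explicit with the folded Wronskian argument of
Guruswami and Kopparty \cite{GK}, whose subspace designs have been used in a
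similar way for bipartite matching \cite{CGGRT} and for gammoids \cite{KK}.
We amplify the gap by alternating this contraction with tensor powers and
symmetric powers. The idea of combining many rare events and resampling them
one at a time also appears in \cite{openai}. The only hardness result that we
import is Theorem~\ref{source}.

Section~\ref{prelim} fixes notation. Section~\ref{hard} contains the hardness
results, and Section~\ref{limit} the limitation on reductions.

\section{Preliminaries}\label{prelim}

We follow Oxley \cite{oxley} for matroid terminology. Logarithms are to base
2. Extending the field does not change the matroid of a matrix, so it is
enough to prove hardness over prime fields. We therefore take the fixed field
$\F$ to be $\Q$ or $GF(p)$. Running times count bit operations, and implied
constants may depend on $\F$.

\subsection{Pathwidth and Trellis-width}

For a matroid $M$ on $E$ with rank function $r$, put
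$\la(X)=r(X)+r(E-X)-r(E)$. This function is non-negative and submodular, and
$\la(X)=\la(E-X)$. The \emph{width} of an ordering of $E$ is the largest
value of $\la$ on a prefix. The \emph{pathwidth} $\pw(M)$ is the least width
of an ordering, and it is at most $\min\{r(E),|E|-r(E)\}$. Deleting elements
or adding coloops does not increase it. The trellis-width of a code is the
pathwidth of the vector matroid of a generator matrix.

\subsection{Subspace Arrangements}

An \emph{arrangement} $\cV=(V_x)_{x\in B}$ is a finite family of subspaces of
a finite-dimensional space over $\F$, each given by a basis. Its \emph{size}
is the length of this description. For $A\subset B$, write
\[
V_A=\sum_{x\in A}V_x,\qquad \la_\cV(A)=\dim(V_A\cap V_{B-A}),\qquad
\mu(A)=|A|/|B|.
\]
The \emph{rank} of $\cV$ is $r_\cV=\dim V_B$, and $A$ \emph{spans} if
$V_A=V_B$. When $r_\cV>0$, we put $\rho_\cV(A)=(\dim V_A)/r_\cV$. The
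\emph{width} of an ordering $(x_1,\dots,x_N)$ of $B$ is
\[
\max_i\ \dim\bigl(V_{\{x_1,\dots,x_i\}}\cap V_{\{x_i,\dots,x_N\}}\bigr).
\]
We will use two immediate properties of this definition.
\begin{itemize}
\item[(W1)] The $i$th term is at least $\la_\cV(\{x_1,\dots,x_i\})$, and at
most $\la_\cV(\{x_1,\dots,x_{i-1}\})+\dim V_{x_i}$.
\item[(W2)] The width does not increase if each $V_x$ is replaced by a
consecutive list of subspaces of $V_x$. In particular, it bounds the
pathwidth of any matrix each of whose columns lies in some $V_x$.
\end{itemize}

\subsection{Sparse Bisections of Graphs}

For a set $A$ of vertices of a graph, $\partial A$ is the set of edges
leaving $A$, and $\mu(A)$ is the fraction of the vertices that lie in $A$.
Bonnet derives the following from \cite{openai}.

\begin{theorem}[{\cite[Proposition 6 and Section 6]{bonnet}}]\label{source}
For every constant $h$, a deterministic polynomial-time algorithm maps each
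3-CNF formula $\phi$ to a simple cubic graph and a polynomially bounded
positive integer $c$, such that
\begin{itemize}
\item[(i)] if $\phi$ is satisfiable, then $|\partial S|\le c$ for some $S$
with $\mu(S)=1/2$;
\item[(ii)] otherwise, $|\partial A|\ge hc\,\mu(A)(1-\mu(A))$ for all $A$.
\end{itemize}
\end{theorem}

\section{Hardness of Pathwidth and Trellis-Width at the Wolf Bound}
\label{hard}

Throughout this section, $\phi$ is a 3-CNF formula of size $s\ge2$. Let
$2\le d\le\ell$ be integers. A \emph{$(d,\ell)$-instance} for $\phi$ is an
arrangement $\cV=(V_x)_{x\in B}$, with $r_\cV>0$ and $|B|$ even, such that
\begin{itemize}
\item if $\phi$ is satisfiable, then some ordering of $B$ has width at most
$(700d/\ell)\,r_\cV$;
\item otherwise, every $A\subset B$ with $\mu(A)\ge1/d$ spans.
\end{itemize}

\begin{proposition}\label{key}
Given $\phi$, $d$ and $\ell$, a $(d,\ell)$-instance for $\phi$ can be
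constructed deterministically in time $s^{O(\ell^2\log^8\ell)}$.
\end{proposition}

We first draw the consequences, beginning with our main result.

\begin{theorem}\label{main}
Let $\F$ be a fixed field. Given $\phi$ and an integer $g\ge2$, one can
construct deterministically, in time $s^{O(g^2\log^8 g)}$, a matrix over $\F$
whose matroid $M$ has rank $r>0$ and satisfies
\[
\pw(M)\le r/g\ \text{ if $\phi$ is satisfiable},\qquad
\pw(M)=r\ \text{ otherwise}.
\]
\end{theorem}

\begin{proof}
Take a $(2,1400g)$-instance $\cV$. For each $x\in B$, let $b_1,\dots,b_e$ be
a basis of $V_x$, put $b_0=0$, and give $x$ the columns $b_i-b_j$,
$0\le i<j\le e$. They represent the cycle matroid of a complete graph. A
graph or its complement is connected, so however the columns of $x$ are split
into two parts, one part spans $V_x$. Let $M$ be the matroid of all the
columns. Its rank is $r=r_\cV$, and if $\phi$ is satisfiable, then
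$\pw(M)\le r/g$ by (W2).

Suppose that $\phi$ is unsatisfiable, and fix any ordering of the columns.
Let $A_i$ be the set of those $x$ whose own columns among the first $i$ span
$V_x$. Since $V_{A_0}=0$, we have $\mu(A_0)<1/2$. The sets $A_i$ grow to $B$,
gaining at most one index at a time, so $\mu(A_i)=1/2$ for some $i$. The span
of the first $i$ columns contains $V_{A_i}$, and that of the remaining
columns contains $V_{B-A_i}$. Both $A_i$ and $B-A_i$ span, so $\la$ takes the
value $r$ on this prefix.
\end{proof}

\begin{corollary}\label{cor}
Fix a field, and consider the problem of distinguishing $\pw(M)\le\eps r$
from $\pw(M)=r$, for a represented matroid $M$ of rank $r>0$ on $n$ elements.
\begin{itemize}
\item[(a)] For every constant $\eps\in(0,1)$, the problem is NP-hard.
\item[(b)] For $\eps=(\log n)^{-1/2+\delta}$, with $\delta\in(0,1/2)$ fixed,
it has no polynomial-time algorithm unless
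$NP\subset \mathrm{DTIME}(2^{(\log s)^{O(1)}})$.
\item[(c)] For $\eps=(\log\log n)^5/\sqrt{\log n}$, it has no polynomial-time
algorithm unless $NP\subset\bigcap_{\delta>0}\mathrm{DTIME}(2^{s^\delta})$.
\end{itemize}
The same statements hold for the trellis-width of $[n,r]$ codes over a fixed
finite field.
\end{corollary}

\begin{proof}
For (a), take $g$ constant. For (b), take
$g=\lceil(\log s)^{1/\delta}\rceil$. The reduction then runs in
quasi-polynomial time, and $\log n=O(g^{2+2\delta})$. For (c), take
$g=\lceil s^{\delta/3}\rceil$, with $\delta>0$ arbitrary. The reduction runs
in time $2^{o(s^\delta)}$, and $\log n=O(g^2\log^9g)$. In both cases,
$1/g\le\eps$ for large $s$.
\end{proof}

The codes just constructed have low rate. If the columns are chosen at random
instead, any rate can be prescribed.

\begin{theorem}\label{rate}
Fix a field $\F$, a rational $R\in(0,1)$, and $\eps\in(0,1)$. A randomized
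polynomial-time algorithm maps $\phi$ to a matrix over $\F$, with $n$ columns
and rank $k=Rn$, whose matroid $M$ has the following properties. If $\phi$ is
satisfiable, then always $\pw(M)\le\eps n$. Otherwise, with probability at
least $1-2^{-n}$,
\[
\pw(M)\ \ge\ \min\{k,n-k\}-\eps n .
\]
\end{theorem}

\begin{proof}
Let $d=\lceil8/\eps\rceil$, and take a $(d,700d^2)$-instance $\cV$. Replacing
each $V_x$ by $V_x\otimes\F^j$, for a suitable polynomially bounded $j$, we
may assume that $n=r_\cV/R$ is a multiple of $|B|$ and that $n\ge3d^2|B|$.
Put $k=r_\cV$. For each $x$, draw independently $n/|B|$ columns \emph{of type
$x$}, each the sum of a uniformly random subset of a basis of $V_x$. If
$\phi$ is satisfiable, the pathwidth is at most $k/d\le\eps n$ by (W2).

Suppose that $\phi$ is unsatisfiable. Fix a set $I$ of column positions, and
reveal its columns in turn. Call a column of type $x$ \emph{wasted} if it
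lies in the span of the earlier ones, although $V_x$ has dimension at least
$3d$ modulo that span. Given the earlier columns, this has probability at
most $2^{-3d}$, since $3d$ basis vectors of $V_x$ must be independent modulo
the span. So $I$ has $n/d$ or more wasted columns with probability at most
$2^n2^{-3n}$. With probability at least $1-2^{-n}$, this happens for no $I$,
as we now assume.

Given $I$, let $J$ be the set of $x$ such that $V_x$ has dimension less than
$3d$ modulo the span of $I$. If $\mu(J)\ge1/d$, then $J$ spans, and so
$r(I)\ge k-3d|B|\ge k-n/d$. Otherwise, fewer than $n/d$ columns have their
type in $J$, and every other column of $I$ is wasted or raises the rank. In
either case,
\begin{equation}\label{nearmds}
r(I)\ge\min\{|I|,k\}-2n/d .
\end{equation}

Finally, if the whole matrix has rank $k-e$, the algorithm replaces $e$
columns outside some basis by coloops. This makes the rank $k$ and does not
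increase the pathwidth. When (\ref{nearmds}) holds, $e\le2n/d$, so
(\ref{nearmds}) remains true with $4n/d$ in place of $2n/d$. The middle
prefix of any ordering then has
$\la\ge2\min\{n/2,k\}-k-8n/d\ge\min\{k,n-k\}-\eps n$.
\end{proof}

In particular, unless $NP=ZPP$, the least number of trellis states of a
length-$n$ code cannot be approximated within a factor $q^{(1/2-\eps)n}$. The
Wolf bound approximates it within $q^{n/2}$.

We turn to the proof of Proposition~\ref{key}, which occupies the rest of the
section.

\subsection{Shrinking the Rank}

For numbers $(z_x)_{x\in B}$ and $J\subset B$, we write
$z(J)=\sum_{x\in J}z_x$.

\begin{lemma}\label{shrink}
Let $\cV=(V_x)_{x\in B}$ be an arrangement, let $(\pi_x)_{x\in B}$ be
positive rationals with sum $\theta$, and put
$n_x=\dim V_x+\lceil\pi_x\rceil$. In time polynomial in the input size,
$\theta$ and $1/\theta$, one can construct an arrangement
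$\cW=(W_x)_{x\in B}$ of positive rank such that
\begin{itemize}
\item[(a)] $\la_\cW(A)\le(4r_\cW/\theta)\,\la_\cV(A)$ for all $A\subset B$,
and $\dim W_x\le(4r_\cW/\theta)\,n_x$ for all $x\in B$;
\item[(b)] a set $A$ spans $\cW$ whenever $\la_\cV(J)\ge\pi(J)$ for all
$J\subset B-A$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $n=n(B)$, so that $|B|\le n$. Form a matrix with $n_x$ columns for each
$x$, namely a basis of $V_x$ padded with zero vectors. Compute a
representation of the dual matroid, and let $V'_x$ be the span of the columns
of $x$ in it. Put $U_x=V_x\oplus V'_x$ and $U=U_B$. The formula for the rank
function of the dual gives
\begin{equation}\label{double}
\dim U_A=n(A)+\la_\cV(A).
\end{equation}
Thus $\dim U=n$ and $\dim(U_A\cap U_{B-A})=2\la_\cV(A)$. Also,
$\dim U_x\le2n_x$.

Set $y_x=n_x-\pi_x\ge0$, $L=\lceil10n^2/\theta\rceil+n$ and $D=L^2$. We need
a field $\K\supset\F$ with a nonzero element $\gamma$ whose first $Dn$ powers
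are distinct. If $\F=\Q$, take $\K=\Q$ and $\gamma=2$. Otherwise, take the
smallest extension with more than $Dn$ elements and a primitive element, both
found by exhaustive search. We work over $\K$. At the end, we regard the
$W_x$ as spaces over $\F$. This multiplies all dimensions by $[\K:\F]$, and
so preserves (a) and (b).

For each $x$, choose $\lceil Ly_x\rceil+n$ vectors of $U_x$, fewer than $n$
of which lie in any proper subspace of $U_x$. If $(b_i)_{i\ge0}$ is a basis
of $U_x$, the Vandermonde vectors $\sum_i\gamma^{ij}b_i$, $j=0,1,\dots$, will
do. Assign to each chosen vector a \emph{run} of $L+n$ consecutive powers of
$\gamma$, all the runs being disjoint. There is room for them, because their
total length is at most
\begin{equation}\label{count}
\bigl(L(n-\theta)+2n^2\bigr)(L+n)\le D(n-\theta)+5Ln^2\le D(n-\theta/2).
\end{equation}
Let $Z_x\subset U_x\otimes\K^D$ be spanned by the vectors
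$u\otimes(1,\alpha,\dots,\alpha^{D-1})$, where $u$ is chosen for $x$ and
$\alpha$ is in the run of $u$. Define $W_x$ to be the image of
$U_x\otimes\K^D$ in $(U\otimes\K^D)/Z_B$. By (\ref{count}),
$r_\cW\ge\theta D/2$.

To prove (a), suppose that $v\in U_A\otimes\K^D$ and
$v'\in U_{B-A}\otimes\K^D$ have the same image. Then $v-z=v'+z'$ for some
$z\in Z_A$ and $z'\in Z_{B-A}$. This vector lies in
$(U_A\cap U_{B-A})\otimes\K^D$ and has the same image as $v$. Hence
$\la_\cW(A)\le2D\la_\cV(A)$. Clearly $\dim W_x\le2Dn_x$, and (a) follows from
$D\le2r_\cW/\theta$.

To prove (b), suppose that $A$ satisfies the hypothesis but does not span.
Then some nonzero linear form $f$ on $U\otimes\K^D$ vanishes on $Z_B$ and on
$U_A\otimes\K^D$. For $u\in U$, define the polynomial
\[
p_u(X)=f\bigl(u\otimes(1,X,\dots,X^{D-1})\bigr).
\]
The linear map $u\mapsto p_u$ has some rank $e$ with $1\le e\le n$. Let $J$
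be the set of $x$ such that this map is nonzero on $U_x$. Then
$J\subset B-A$, and the kernel contains $U_{B-J}$. So (\ref{double}) and the
hypothesis give
\[
e\le n(J)-\la_\cV(J)\le y(J).
\]
Choose a basis $p_1,\dots,p_e$ of the image, consisting of monic polynomials
of distinct degrees $d_1,\dots,d_e<D$, and put
\[
\Delta(X)=\det\bigl(p_i(\gamma^jX)\bigr)_{1\le i\le e,\ 0\le j<e}.
\]
The coefficient of $X^{d_1+\dots+d_e}$ is the Vandermonde determinant
$\det(\gamma^{jd_i})\ne0$. So $\Delta$ is a nonzero polynomial of degree less
than $eD$.

For each $x\in J$, at least $Ly_x$ of the vectors $u$ chosen for $x$ have
$p_u\ne0$. Such a $p_u$ is a nontrivial combination of $p_1,\dots,p_e$ that
vanishes on the run of $u$. If $\alpha$ is among the first $L$ points of that
run, then $\alpha,\gamma\alpha,\dots,\gamma^{e-1}\alpha$ all lie in the run,
and so $\Delta(\alpha)=0$. This gives at least $L^2y(J)\ge eD$ distinct roots
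of $\Delta$, a contradiction.
\end{proof}

For an integer $a\ge2$, an \emph{$a$-seed} for $\phi$ is an arrangement
$\cV=(V_x)_{x\in B}$, with $r_\cV>0$ and $|B|$ even, such that
\begin{itemize}
\item if $\phi$ is satisfiable, then $\la_\cV(S)\le r_\cV/a$ for some $S$
with $\mu(S)=1/2$;
\item otherwise, every $A\subset B$ with $\mu(A)\ge1/(4a^2)$ spans.
\end{itemize}

\begin{lemma}\label{base}
For each fixed $a$, an $a$-seed can be constructed in polynomial time.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{source} with $h=16a^3$. The vertex set $B$ has even size,
as the graph is cubic. In the space having the edges as a basis, let $V_x$ be
spanned by the edges at $x$, so that $\la_\cV(A)=|\partial A|$. Apply
Lemma~\ref{shrink} with equal weights of sum $\theta=4ac$. Part (a) settles
the satisfiable case. In the other case, every $J$ with
$\mu(J)\le1-1/(4a^2)$ has $|\partial J|\ge4ac\,\mu(J)=\pi(J)$, and part (b)
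applies.
\end{proof}

\subsection{Tensor Powers}

The next step turns a seed into an arrangement in which the two cases differ
greatly on small sets.

\begin{lemma}\label{tensor}
From a $t$-seed $\cV$ of size $N$, indexed by $B$, one can construct in time
$(tN)^{O(t)}$ an arrangement $\cT=(T_x)_{x\in X}$ of positive rank, with
$X=B^t$, such that
\begin{itemize}
\item[(a)] if $\phi$ is satisfiable, then $X$ has an ordering in which every
prefix $P$ has $\rho_\cT(P)\le16\mu(P)+8\cdot2^{-t}$;
\item[(b)] otherwise, $\rho_\cT(A)\ge\sqrt{\mu(A)}$ for all $A\subset X$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $V'_x=(V_x\otimes\F^t)\oplus\F^{r_\cV}$, the last summand being common to
all $x$. For nonempty $A\subset B$, we have
$\rho_{\cV'}(A)=(t\rho_\cV(A)+1)/(t+1)$. Define
$T_{(x_1,\dots,x_t)}=V'_{x_1}\otimes\dots\otimes V'_{x_t}$.

(a) Replacing $S$ by its complement if necessary, we have
$\rho_\cV(S)\le\frac12(1+\frac1t)$, and hence
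$\rho_{\cV'}(S)\le\frac12(1+\frac2{t+1})$. The nested sets
$P_j=S^j\times B^{t-j}$, $0\le j\le t$, satisfy $\mu(P_j)=2^{-j}$ and
$\rho_\cT(P_j)=\rho_{\cV'}(S)^j\le8\cdot2^{-j}$. Order $X$ so that they are
all prefixes. Given a prefix $P$, take the largest $j$ with $P\subset P_j$.
Either $j=t$ or $\mu(P)>2^{-j-1}$, and the bound follows.

(b) The inequality $\rho\ge\sqrt\mu$ holds for $\cV'$, because a nonempty set
either spans or has $\sqrt\mu<1/(2t)\le1/(t+1)$. So it suffices to show that
if it holds for $(G_x)_{x\in B}$ and for $(H_y)_{y\in B'}$, then it holds for
$(G_x\otimes H_y)$.

Let $A\subset B\times B'$. Number $B$ as $1,\dots,|B|$ so that the slices
$A_i=\{y:(i,y)\in A\}$ have non-increasing sizes. Put
$a_i=\sqrt{\mu(A_i)}$, $a_{|B|+1}=0$, and $[i]=\{1,\dots,i\}$. Filter
$\sum_iG_i\otimes H_{A_i}$ by its intersections with the spaces
$G_{[i]}\otimes H_{B'}$. The $i$th quotient contains a copy of
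$(G_{[i]}/G_{[i-1]})\otimes H_{A_i}$. With $\rho_i=\dim G_{[i]}/\dim G_B$,
summation by parts gives
\[
\rho(A)\ \ge\ \sum_i(\rho_i-\rho_{i-1})a_i\ =\ \sum_i(a_i-a_{i+1})\rho_i
\ \ge\ \sum_i(a_i-a_{i+1})\,\|\mathbf 1_{[i]}\| ,
\]
where the norm is that of $L^2(B,\mu)$. By the triangle inequality, the last
sum is at least $\|a\|=\sqrt{\mu(A)}$.
\end{proof}

\subsection{Symmetric Powers}

The gap will be amplified by the following isoperimetric inequality, which is
in the spirit of Talagrand's \cite{talagrand}.

\begin{lemma}\label{iso}
Let $X$ be a finite set with the uniform distribution, and let
$\chi:X^m\to\{0,1\}$ be a symmetric function with mean $\alpha$. For
$\omega\in X^{m-1}$, let $\sigma(\omega)$ be the standard deviation of
$\chi(\omega,\cdot)$. Then $\min\{\alpha,1-\alpha\}\le5\sqrt m\,\E\sigma$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be independent and uniform, and consider the martingales
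\[
\chi_i=\E[\chi(x_1,\dots,x_m)\mid x_1,\dots,x_i],\qquad
h_i=\E[\sigma(x_1,\dots,x_{m-1})\mid x_1,\dots,x_i].
\]
Fix $x_1,\dots,x_{i-1}$, and view $\chi_i-\chi_{i-1}$ as a function of $x_i$.
By symmetry, it is the average of the centred functions
$\chi(\omega,\cdot)-\E\chi(\omega,\cdot)$ over all $\omega$ that begin with
$x_1,\dots,x_{i-1}$. Its $L^2$ norm is therefore at most $h_{i-1}$.

Let $I_i$ be the indicator of the event $h_{i-1}\le1/\sqrt m$, and put
$Y=\sum_{i=1}^mI_i(\chi_i-\chi_{i-1})$. The summands are orthogonal, so
\[
\E Y^2\le\sum_{i=1}^m\E[I_ih_{i-1}^2]\le\sqrt m\,h_0 .
\]
By Doob's maximal inequality, all the $I_i$ equal 1, and hence
$Y=\chi-\alpha$, except with probability at most $\sqrt m\,h_0$. Chebyshev's
inequality now gives
\[
\min\{\alpha,1-\alpha\}\le\Pr\bigl[\,|\chi-\alpha|\ge\tfrac12\,\bigr]
\le5\sqrt m\,h_0 ,
\]
and $h_0=\E\sigma$.
\end{proof}

\begin{lemma}\label{amplify}
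Let $2\le d\le\ell$ and $t=\lceil4\log\ell\rceil$. From a $t$-seed for $\phi$
of size $N$, a $(d,\ell)$-instance for $\phi$ can be constructed in time
$N^{O(\ell^2\log\ell)}$.
\end{lemma}

\begin{proof}
Let $\cT$ and $X$ be given by Lemma~\ref{tensor}, and put $m=\ell^2$. Then
$m\ge4$ and $|X|\ge2^t\ge m^2$. Let $\Omega$ be the set of multisets of $m$
elements of $X$, and let $\nu$ be the distribution on $\Omega$ of the entries
of a uniformly random $m$-tuple. For $\omega\in X^{m-1}$ and $x\in X$, write
$\omega+x$ for the multiset of entries of $(\omega,x)$.

Take the direct sum of copies $T_X^\omega$ of $T_X$, one for each
$\omega\in X^{m-1}$. In it, define the arrangement
$\cS=(S_\tau)_{\tau\in\Omega}$ by
$S_\tau=\bigoplus_{\omega+x=\tau}T_x^\omega$. Its rank is
$r_\cS=|X|^{m-1}r_\cT$. For $A\subset\Omega$, put
$A_\omega=\{x:\omega+x\in A\}$. Then
$S_A=\bigoplus_\omega T^\omega_{A_\omega}$, and so
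\begin{equation}\label{avg}
\la_\cS(A)/r_\cS=\E_\omega\bigl[\la_\cT(A_\omega)/r_\cT\bigr].
\end{equation}
Apply Lemma~\ref{shrink} to $\cS$, with $\theta=r_\cS/(7\ell d)$ and
$\pi_\tau=\theta\nu(\tau)$, to obtain $\cW=(W_\tau)_{\tau\in\Omega}$. The
output is the arrangement indexed by $X^m$ that assigns to each tuple the
space $W_\tau$ of its multiset $\tau$. The number of indices is even, and the
construction takes time $N^{O(tm)}$.

Suppose that $\phi$ is unsatisfiable, and let $J\subset\Omega$. With
$p=\mu(J_\omega)$, Lemma~\ref{tensor}(b) gives
\[
\frac{\la_\cT(J_\omega)}{r_\cT}\ \ge\ \sqrt p+\sqrt{1-p}-1
\ =\ \frac{2\sqrt{p(1-p)}}{\sqrt p+\sqrt{1-p}+1}\ \ge\ \frac45\sqrt{p(1-p)} .
\]
By (\ref{avg}) and Lemma~\ref{iso}, applied to the indicator of $J$,
\[
\la_\cS(J)\ \ge\ \frac{r_\cS}{7\ell}\,\min\{\nu(J),1-\nu(J)\}.
\]
This is at least $\pi(J)$ whenever $\nu(J)\le1-1/d$. By
Lemma~\ref{shrink}(b), every $A$ with $\nu(A)\ge1/d$ spans $\cW$. Hence every
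set containing at least a $1/d$ fraction of the tuples spans the output.

Suppose that $\phi$ is satisfiable. Order $X$ as in Lemma~\ref{tensor}(a),
and order the multisets by their least elements, breaking ties arbitrarily.
Let $A$ be a nonempty prefix of $\Omega$, and let $z$ be the least element of
its last member. Put $P=\{x\in X:x\le z\}$ and $p=\mu(P)$. There are three
kinds of $\omega$ in (\ref{avg}).
\begin{itemize}
\item The least entry of $\omega$ precedes $z$. Then $A_\omega=X$, and
$\la_\cT(A_\omega)=0$.
\item The least entry is $z$. This has probability at most $m/|X|\le1/m$.
\item All entries follow $z$. This has probability $(1-p)^{m-1}$. Here
$A_\omega\subset P$, so $\la_\cT(A_\omega)/r_\cT\le\rho_\cT(P)$.
\end{itemize}
Since $p(1-p)^{m-1}\le1/m$, we obtain
\[
\frac{\la_\cS(A)}{r_\cS}\ \le\ \frac1m+(1-p)^{m-1}\Bigl(16p+\frac8{m^2}\Bigr)
\ \le\ \frac{20}m .
\]
Moreover, $\dim S_\tau\le m^{m-1}r_\cT\le r_\cS/m$,
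$\nu(\tau)\le(m/|X|)^m\le1/m$, and $1\le r_\cS/m$. So the numbers $n_\tau$ in
Lemma~\ref{shrink} are at most $3r_\cS/m$. By part (a) of that lemma and
(W1), our ordering of $\Omega$ has width in $\cW$ at most
\[
\frac{4r_\cW}{\theta}\cdot\frac{23\,r_\cS}{m}=\frac{644\,d}{\ell}\,r_\cW .
\]
By (W2), the same bound holds for the output.
\end{proof}

Lemma~\ref{amplify} needs a seed whose parameter grows with $\ell$, whereas
Lemma~\ref{base} provides only a fixed one. But the growth is logarithmic, so
the construction can supply its own seeds.

\begin{proof}[Proof of Proposition~\ref{key}]
We claim that, for some constant $K$ and all $a\ge2$, an $a$-seed can be
constructed in time $s^{Ka^7}$. By (W1), a $(4a^2,2800a^3)$-instance is an
$a$-seed: take $S$ to be the first half of the ordering.
Lemma~\ref{amplify} constructs such an instance from a $t$-seed, where
$t=\lceil4\log(2800a^3)\rceil$. If the $t$-seed takes time $s^{Kt^7}$, then
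the total time is at most $s^{Kt^7\cdot K'a^6\log a}$, where the constant
$K'$ does not depend on $K$. Choose $a_0$ so that $t<a$ and
$K't^7\log a\le a$ for all $a>a_0$. Then use Lemma~\ref{base} to choose $K$
so that the claim holds for $a\le a_0$. The claim follows by induction on
$a$.

Given $d$ and $\ell$, we now construct a $\lceil4\log\ell\rceil$-seed in time
$s^{O(\log^7\ell)}$, and apply Lemma~\ref{amplify} once more.
\end{proof}

\section{Limits of Witness-Preserving Reductions}\label{limit}

We now ask whether the ratio in Corollary~\ref{cor} could be raised to a
power of $n$. A \emph{Levin reduction with gap $g(n)$} consists of three
deterministic polynomial-time algorithms.
\begin{itemize}
\item The first maps a 3-CNF formula $\phi$ to an integer $w$ and a matrix
over $\F$, whose matroid $M$ has $n\ge2$ elements.
\item The second maps $\phi$ and any satisfying assignment to an ordering of
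$M$ of width at most $w$.
\item The third maps $\phi$ and any ordering of $M$ of width at most $g(n)w$
to a satisfying assignment.
\end{itemize}

\begin{theorem}\label{barrier}
There is a constant $C$ such that, if one-way functions exist, then there is
no Levin reduction with gap $C\log^3n$.
\end{theorem}

Mazor and Pass \cite{MP} obtained a conclusion of this kind for circuit
minimization, using obfuscation. Our proof shows that a good ordering can be
computed from statistics of other good orderings, without reference to any one
of them. Such an ordering would yield a forged signature, much as in the
lower bounds for private data release in \cite{DNRRV}.

Let $M$ be a represented matroid on $E$, with $|E|=n\ge2$. The \emph{atoms}
of $X_1,\dots,X_T\subset E$ are the classes of elements that lie in exactly
the same sets $X_j$. The first lemma is a form of Razborov's theorem on
submodular complexity measures \cite{razborov}.

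\begin{lemma}\label{atoms}
If $\la(X_j)\le w$ for $j=1,\dots,T$, then $\la(Y)\le2Tw$ for every union $Y$
of atoms of $X_1,\dots,X_T$.
\end{lemma}

\begin{proof}
Let $Z_j$ be a uniformly random union of atoms of $X_1,\dots,X_j$, so that
$\la(Z_0)=0$. If $Z$ and $Z'$ are independent copies of $Z_{j-1}$, then $Z_j$
is distributed as $(Z\cap X_j)\cup(Z'-X_j)$. The complement of $Z'-X_j$ is
distributed as $Z\cup X_j$. Hence
\[
\E\la(Z_j)\le\E\bigl[\la(Z\cap X_j)+\la(Z\cup X_j)\bigr]\le\E\la(Z_{j-1})+w,
\]
and so $\E\la(Z_T)\le Tw$. Symmetry and submodularity give
$\la(P\triangle Q)\le\la(P-Q)+\la(Q-P)\le\la(P)+\la(Q)$ for all $P$ and $Q$.
Apply this to $P=Z_T$ and $Q=Y\triangle Z_T$, which have the same
distribution, and take expectations.
\end{proof}

Let $\cD$ be any distribution on orderings of $E$ of width at most $w$. For
$U\subset E$ with $|U|\ge2$, let $X_U$ be the shortest prefix of a random
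ordering from $\cD$ that contains $\lfloor|U|/2\rfloor$ elements of $U$. For
$u,v\in U$, let $\dist_U(u,v)$ be the probability that $X_U$ contains exactly
one of $u$ and $v$. This function satisfies the triangle inequality. Put
$\delta=1/(300\lceil\log n\rceil)$.

\begin{lemma}\label{stat}
A deterministic polynomial-time algorithm finds an ordering of $E$ of width
$O(w\log^3n)$, after asking for at most $n^3$ of the values $\dist_U(u,v)$,
provided that each answer has error at most $\delta$.
\end{lemma}

\begin{proof}
Given $U$, we first find a set $Y\subset E$ with $\la(Y)=O(w\log^2n)$, such
that $U\cap Y$ and $U-Y$ each have at least $|U|/10$ elements. Form a graph
on $U$ by joining $u$ and $v$ if the answer for $\dist_U(u,v)$ is at most
$2\delta$. Adjacent pairs have $\dist_U\le3\delta$, and non-adjacent pairs
have $\dist_U>\delta$. For each $u$, the mean of $\dist_U(u,v)$ over $v\in U$
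is at least $1/3$. So at most $0.8|U|$ elements $v$ have
$\dist_U(u,v)\le1/6$.

We use region growing \cite{LR}. Grow a ball about a vertex until the next
layer has at most $1/20$ of the size of the ball. Set the ball aside, discard
that layer, and repeat in the remaining graph. Each ball has radius at most
$15\log n$, and $45\delta\log n<1/6$, so it has at most $0.8|U|$ elements.
Together the balls cover at least $0.95|U|$ elements, and no edge joins two
of them. Collect balls in decreasing order of size until their union $P$ has
at least $0.1|U|$ elements. Then $|P|\le0.8|U|$, so the union $Q$ of the
other balls also has at least $0.1|U|$ elements.

Consider $T=\lceil(2\ln n)/\delta\rceil$ independent samples of $X_U$. A
given pair in $P\times Q$ is separated by none of them with probability at
most $n^{-2}$. So for some outcome, no atom meets both $P$ and $Q$. By
Lemma~\ref{atoms}, the minimum of $\la(Y)$ over $P\subset Y\subset E-Q$ is at
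most $2Tw$. We find a minimizer by submodular function minimization
\cite{GLS}, which does not require the samples.

To order $U$, order $U\cap Y$ and then $U-Y$ recursively. Starting from
$U=E$, this takes $n-1$ splits and has depth $O(\log n)$. If the recursion
below $U$ has depth $j$, then every prefix of the ordering of $U$ has the
form $U\cap Y'$ with $\la(Y')\le2Twj$. Indeed, for $j=0$ take $Y'=\emptyset$
or $E$. For $j>0$, take $Y'=Y\cap Y''$ or $Y\cup Y''$, where $Y''$ is given
by induction for $U\cap Y$ or $U-Y$, respectively. The lemma follows, since
$T=O(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barrier}]
Let $C$ be the constant implied in Lemma~\ref{stat}, and suppose that there
is a Levin reduction with gap $C\log^3n$. If one-way functions exist, there
is a stateless signature scheme for which no probabilistic polynomial-time
adversary, given the public key and a signing oracle, can sign a new message
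with non-negligible probability \cite{rompel},
\cite[Section~6.4]{goldreich}. We construct such an adversary.

Let $\kappa$ be the security parameter. From the public key, the Cook--Levin
construction gives a formula $\phi$ whose satisfying assignments correspond,
efficiently in both directions, to $\kappa$-bit messages with valid
signatures. Apply the reduction to get $M$ and $w$. Signing a uniformly
random message and applying the second algorithm yields an ordering of width
at most $w$. Let $\cD$ be its distribution, for the given keys.

We round statistics at random, as in \cite{ILPS}. Put $H=100n^3$, and choose
$\xi_1,\dots,\xi_{n^3}$ independently and uniformly from
$\{0,1/H,\dots,(H-1)/H\}$. In the \emph{ideal run} of the algorithm of
Lemma~\ref{stat}, the $i$th question, with true value $p$, receives the
answer $\delta\lfloor p/\delta+\xi_i\rfloor$. The error is at most $\delta$.
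So the third algorithm of the reduction turns the resulting ordering into a
message $m^*$ with a valid signature. Note that $m^*$ depends only on the
keys and the $\xi_i$.

The adversary imitates this run, within the same polynomial time bound, but
replaces each $p$ by an empirical frequency computed from signatures of fresh
random messages. By Hoeffding's inequality, polynomially many signatures give
an estimate within $\delta/H$ of $p$, except with probability $1/H$. Such an
estimate gives the ideal answer unless $p/\delta+\xi_i$ is within $1/H$ of an
integer. The latter has probability at most $3/H$, because the $i$th question
of the ideal run does not depend on $\xi_i$. So the two runs coincide with
probability at least $1-4n^3/H=0.96$. Finally, the messages sent to the
oracle are uniform and independent of $m^*$, so $m^*$ is among them with
negligible probability. The adversary thus forges a signature with
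probability $0.96-o(1)$, a contradiction.
\end{proof}

Theorem~\ref{barrier} does not provide an approximation algorithm, and it
does not exclude reductions of other kinds. We do not know whether the ratio
in Corollary~\ref{cor}(c) can be obtained from $P\ne NP$ alone, or whether
its exponent $1/2$ can be increased. We also do not know whether
Theorem~\ref{rate} has a deterministic version.

\end{document}
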